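# Opportunistic Learning on the Actual Markov Decision System with Optimal Convergence Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a Markov decision system with $n$ basic states, $k$ time average constraints, and i.i.d. side information that is seen before each action and has an unknown distribution. Neely (2024) proved that a max-weight algorithm converges in $O(1/\epsilon^2)$ slots on a *virtual* copy of this system, provided Lagrange multipliers exist. The actual system had no such guarantee and can become trapped. We give a max-weight algorithm under which the *actual* sample path is $\epsilon$-optimal after $\tilde O(ND/\epsilon^2)$ slots for small $\epsilon$. Here $N=n+\log(k+1)$, and $D$ is the diameter, which need not be known. The only structural assumption is that the states used by an optimal solution can be reached. No multiplier, Slater, or mixing condition is needed, and the bound does not depend on the side information space. A converse shows that $ND/\epsilon^2$ is the optimal worst-case order. Under Neely's additional hypotheses, a variant removes the logarithms and attains $O(1/\epsilon^2)$ on the actual system. The main tool is a credit-based controller with an exact product-form invariant measure.

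## I. Introduction

Consider the opportunistic Markov decision problem of [1]. On slot $t\in\{0,1,2,\ldots\}$, a controller sees a basic state $S(t)\in\mathcal S=\{1,\ldots,n\}$ and a random element $W(t)\in\mathcal W$. The sequence $\{W(t)\}$ is i.i.d. with unknown distribution, and $\mathcal W$ is arbitrary. If $S(t)=i$ and the controller picks $A(t)\in\mathcal A_i$, the next state is $j$ with probability $p_{i,j}(W(t),A(t))$. The costs are
$$C_l(t)=c_{i,l}(W(t),A(t))\in[-1,1],\qquad l\in\{0,\ldots,k\}.$$
The functions $p_{i,j}$ and $c_{i,l}$ are known. The aim is to minimize the time average of $C_0$ while keeping the time averages of $C_1,\ldots,C_k$ nonpositive.

Let $c_0^*$ be the optimal cost (Section III), and put $c_l^*=0$ for $l\ge1$. We measure performance on the actual sample path by
$$\mathrm{Err}(T)=\max_{0\le l\le k}\Big[\sum_{t=0}^{T-1}\big(C_l(t)-c_l^*\big)\Big]^+ .$$
The *convergence time* $T_\epsilon$ is the least positive integer such that $\mathbb E[\mathrm{Err}(T)]\le\epsilon T$ for all $T\ge T_\epsilon$.

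### A. Patrol example

A robot must divide its time equally among $\nu=n-1\ge2$ sites. At a site, it can stay or move to a hub. At the hub, it names a site and arrives there with probability $1/(D-1)$, where $D\ge2$; otherwise it remains at the hub.

The cost $C_0$ is 1 at the hub and 0 at the sites. Each sign vector $b\in\{-1,1\}^\nu$ defines a constraint, whose cost is $\frac12(b_i-\frac1\nu\sum_jb_j)$ at site $i$ and 0 at the hub. There is no side information.

A virtual robot can put mass $1/\nu$ on each site and never move, so $c_0^*=0$. An actual robot that never moves violates the constraints. It must travel often enough to balance its visits and rarely enough to keep $C_0$ small. So even an exact virtual solution does not say how to control the actual system.

### B. Prior work

The closest work is [1], which builds on drift-plus-penalty theory [2] and the virtual system of [3]. Its main result, Theorem 3, shows that virtual costs and global balance errors are $O(\epsilon)$ in expectation after $1/\epsilon^2$ slots. It assumes that Lagrange multipliers exist. For the actual system, [1] offers a conjecture and simulations. Some of those simulations end in a trap, which is repaired by a heuristic "Redirect mode."

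Constrained average cost learning on a single trajectory has also been studied without side information. Chen, Jain and Luo [4] obtain $\tilde O(T^{2/3})$ regret and violation efficiently, and $\tilde O(\sqrt T)$ through a nonconvex program; see [5] for linear models. Yu, Bae and Lee [6] recently obtained $\tilde O(\sqrt T)$ efficiently for finite weakly communicating models. They treat one constraint. They require a known Slater margin and an optimal stationary policy with known bias spans. Their bound is quadratic in the number of states, which here would be $n|\mathcal W|$. These papers do not assume known functions $p_{i,j}$, so our results do not replace theirs in their own model.

Bounds that are independent of $|\mathcal W|$ are known without constraints, for episodic problems with lookahead [7] and for discounted problems [8]. The need for nonstationary policies under sample path constraints or vector objectives is discussed in [9], [10].

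Several of our tools are adapted from other areas:

- The invariant measure is a product form of the kind found in closed queueing networks [11]. Restarting so as to balance probability flux is an idea from the bouncy particle sampler [12].
- The Lyapunov function uses the log-determinant argument of [13], and the state weights are second-order multiplicative weights in the spirit of [14].
- The reweighting in Lemma 1 resembles empirical likelihood [15].
- Appendix B uses a total variance argument, as in [16].

### C. Our contributions

Put $N=n+\log(k+1)$ and $\Lambda=\log(2nT/\delta)$.

1. Theorem 2 shows that, with probability at least $1-\delta$, the actual system satisfies
$$\mathrm{Err}(T)=O\big(\Lambda\sqrt{NDT}+\Lambda^3ND(N+D)\big)\quad\text{for all }T.$$
The algorithm is not told $T$, $\epsilon$ or $D$, and no Lagrange multipliers are assumed. Its limiting time averages are almost surely optimal from every initial state.
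2. Theorem 1 shows that $T_\epsilon=\Omega(ND/\epsilon^2)$ in the worst case, even when the model is fully known.
3. Theorem 3 shows that, under reachability and the hypotheses of [1], the actual system can achieve $\mathbb E[\mathrm{Err}(T)]=O(\sqrt T)$ with no logarithms.

To our knowledge, these are the first finite-time guarantees for the actual constrained system that do not depend on $\mathcal W$. We change how the actual system uses the virtual one, so we do not settle the conjecture of [1] about its unmodified algorithm.

### D. Terminology

The $i$th unit vector is $e_i$, and $x^\pm=\max(\pm x,0)$. Distributions are row vectors, and logarithms are natural. Constants in $O(\cdot)$ are absolute except in Section V, and $\tilde O$ hides logarithmic factors.

We often use $e^x\le1+x+x^2$ for $|x|\le1$. We also use Markov's inequality in the following form. If $X\ge0$ and $\mathbb E[X]\le a$, then
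$$P[\log X>\log a+z]\le e^{-z}.\tag{1}$$

## II. System model

### A. Rules and max-weight decisions

A *rule* for state $i$ is a measurable, possibly randomized, map from $\mathcal W$ to $\mathcal A_i$. For weights $\theta=(\mu,h)\in\mathbb R^{k+1}\times\mathbb R^n$, the *max-weight decision* $A_i(\theta,w)$ minimizes
$$\sum_{l=0}^k\mu_lc_{i,l}(w,a)+\sum_{j=1}^nh_jp_{i,j}(w,a)$$
over $a\in\mathcal A_i$. As in [1], we assume a minimizer exists, and we take it to be measurable in $(\theta,w)$. This holds for finite action sets. All random choices made by the controller use fresh, independent randomness.

### B. Reachability

Let $\tau(i,j)$ be the infimum, over causal policies, of the expected time to reach $j$ from $i$. Define
$$\mathcal R=\{j:\tau(i,j)<\infty\ \text{for all }i\},\qquad D=\max\Big\{1,\max_{i\in\mathcal S,\,j\in\mathcal R}\tau(i,j)\Big\}.$$
No rule leaves $\mathcal R$. Indeed, if some rule moves from $i\in\mathcal R$ to $j$ with positive probability, repeated trials reach $j$ from anywhere in finite expected time.

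## III. Optimality

### A. Optimal cost

Let $\Gamma_i$ be the set of vectors $((c_{i,l})_l;(p_{i,j})_j)$ of expected costs and transition probabilities produced by rules for state $i$. Following [1], $c_0^*$ is the minimum of $\sum_i\pi_ic_{i,0}$ over distributions $\pi$ and points of the closures $\overline\Gamma_i$, subject to
$$\sum_i\pi_ip_{i,j}=\pi_j\quad\forall j,\qquad\sum_i\pi_ic_{i,l}\le0\quad\forall l\ge1.\tag{2}$$
By [1, Theorem 1], any policy that meets the constraints almost surely has $\liminf_T\frac1T\sum_{t<T}C_0(t)\ge c_0^*$ almost surely.

**Assumption 1.** Problem (2) has an optimal solution $(\pi^*,c^*_{i,l},p^*_{i,j})$ with $\pi^*$ supported on $\mathcal R$.

Given feasibility, this holds for every communicating system and for the robot of [1]. It also holds when the system is reset to a fixed state with positive probability on each slot, which is the setting of the conjecture in [1]. Some such assumption is necessary, since the initial state could otherwise be absorbing and expensive.

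In the patrol example, the optimal solution has $\nu$ recurrent classes. Hence the single-class reduction of [1, Lemma 1 and Theorem 2] can fail when there are constraints. We do not use it.

### B. Convergence time

**Theorem 1 (Converse).** In the patrol example, for $0<\epsilon\le1/32$, every policy has
$$T_\epsilon\ge\frac{(n-1)(D-1)}{1024\,\epsilon^2}.$$

The proof is in Appendix A. The example has diameter $D$ and $N\le2n$, so $T_\epsilon=\Omega(ND/\epsilon^2)$. Taking $n=3$ shows that $D/\epsilon^2$ is unavoidable with only four constraints. The example also satisfies the hypotheses of [1, Theorem 3], with all multipliers equal to zero.

## IV. Algorithm development

Time is divided into epochs of lengths $m=2^r$ for $r=1,2,\ldots$. What is learned during an epoch of length $m$ controls the actual system during the next one. Fix $\delta\in(0,1)$ and set
$$\ell=\lceil\log(20n^2m^2/\delta)\rceil,\qquad\beta=\ell+\log(k+2)+n\log(4m+1),$$
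$$M=\Big\lfloor\frac m{2r+2}\Big\rfloor,\qquad\eta=\sqrt{\beta/M},\qquad\sigma=1400\,\eta^2.$$
Subsections A–E assume $M\ge1$ and $\sigma\le1$. In particular, $\eta\le1/4$.

### A. Plans and their defect

A *plan* consists of a distribution $\pi$ and a rule for each state in its support. Let $P_{ij}$ and $\bar c_{i,l}$ be the true expected transition probabilities and costs of these rules. Put $\bar c_l=\sum_i\pi_i\bar c_{i,l}$ and $x_{ij}=\pi_iP_{ij}$. With $\mathcal H=[0,1/8]^n$, the *defect* of the plan is
$$\mathrm{def}=\max_{h\in\mathcal H}\sum_{i,j}x_{ij}\big[(h_j-h_i)-2(h_j-h_i)^2\big].\tag{3}$$
The defect vanishes when $\pi P=\pi$. A small defect means that the plan is close in chi-square divergence to an exactly balanced chain.

**Lemma 1.** Suppose $24\,\mathrm{def}\le\sigma$. Then there are a distribution $\tilde\pi$ and a stochastic matrix $\tilde P$ with $\tilde\pi\tilde P=\tilde\pi$ such that the numbers
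$$\rho_0=\sum_{i:\pi_i>0}\frac{\pi_i^2}{\tilde\pi_i},\qquad\rho_i=\sum_{j:P_{ij}>0}\frac{P_{ij}^2}{\tilde P_{ij}}\quad(\pi_i>0)$$
are at least 1, and
$$\rho_0\le1+\sigma,\qquad\sum_i\pi_i\rho_i\le1+\sigma,\qquad\sum_i(\tilde\pi_i-3\pi_i)^+\le\sigma.$$

*Proof.* Let $h$ attain (3), and put $\phi_{ij}=4(h_j-h_i)\in[-\frac12,\frac12]$. The gradient of the objective at $h$ is
$$d=\sum_{i,j}x_{ij}(1-\phi_{ij})(e_j-e_i).$$
Put $\zeta=\sum_id_i^+=\sum_id_i^-$. Optimality over the box gives $d^\top h=\zeta/8$. Therefore
$$8\,\mathrm{def}=\zeta+\sum_{i,j}x_{ij}\phi_{ij}^2.\tag{4}$$

Define $\tilde x_{ij}=x_{ij}(1-\phi_{ij})+d_i^+d_j^-/\zeta$, omitting the last term if $\zeta=0$. Under $\tilde x$, inflow equals outflow at every state. Its total mass is $\Sigma=1-\sum x_{ij}\phi_{ij}+\zeta\ge\frac12$. Define $\tilde\pi$ and $\tilde P$ by $\tilde\pi_i\tilde P_{ij}=\tilde x_{ij}/\Sigma$, with arbitrary rows where $\tilde\pi_i=0$. Then $\tilde\pi\tilde P=\tilde\pi$ and $\tilde\pi_i\le3\pi_i+2d_i^+$.

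For a random variable $\phi\in[-\frac12,\frac12]$ and a number $z\ge0$,
$$(1-\mathbb E\phi+z)\,\mathbb E\frac1{1-\phi}\le1+3\,\mathbb E\phi^2+2z,\tag{5}$$
because $1/(1-\phi)\le\min\{2,\,1+\phi+2\phi^2\}$. Apply (5) with $j\sim P_{i\cdot}$ and $z=d_i^+/\pi_i$. This gives
$$\rho_i\le1+3\sum_jP_{ij}\phi_{ij}^2+2d_i^+/\pi_i.$$
Jensen's inequality gives $\rho_0\le\Sigma\sum x_{ij}/(1-\phi_{ij})$, and (5) applies to this with $(i,j)\sim x$ and $z=\zeta$. The three upper bounds now follow from (4). The lower bounds follow from Cauchy–Schwarz. ∎

### B. Virtual queues

A *run* lasts $M$ slots, numbered $t=0,\ldots,M-1$. Its inputs are a nonempty set $\hat{\mathcal R}\subseteq\mathcal S$ and a target $\gamma_0\in[-1,1]$. Put $\gamma_l=0$ for $l\ge1$.

The run keeps queues $Q(t)\in\mathbb R^n$ and $Z(t)\in\mathbb R^{k+1}$, both initially zero. It also keeps a matrix $B(t)$, initially the identity, and weights $\omega_i(t)$ for $i\in\hat{\mathcal R}$, initially 1. Define
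$$F_t(h)=h^\top Q(t)-\tfrac12h^\top B(t)h.$$

- **Layer 1.** Without using $W(t)$, let $h(t)$ maximize $F_t$ over $\mathcal H$, and set
$$\mu_l(t)=\frac{\eta e^{\eta Z_l(t)}}{1+\sum_{l'}e^{\eta Z_{l'}(t)}},\qquad\theta(t)=(\mu(t),h(t)).$$
Draw $I(t)\in\hat{\mathcal R}$ with probabilities proportional to $\omega_i(t)$.

- **Layer 2.** For each $i\in\hat{\mathcal R}$, evaluate $c_{i,l}$ and $p_{i,j}$ at $W(t)$ and the decision $A_i(\theta(t),W(t))$. Set
$$G_i(t)=\sum_l\mu_l(t)(c_{i,l}-\gamma_l)+\sum_jp_{i,j}\big(h_j(t)-h_i(t)\big).$$
Draw $J(t)\sim p_{I(t),\cdot}$. Put $g(t)=e_{J(t)}-e_{I(t)}$ and $\hat C_l(t)=c_{I(t),l}$.

- **Update.** Add $g(t)$ to $Q$, add $g(t)g(t)^\top$ to $B$, and add $\hat C_l(t)-\gamma_l$ to $Z_l$. Divide each $\omega_i$ by $1+G_i(t)/16$.

The run outputs a plan. In it, $\pi_i$ is the fraction of slots with $I(t)=i$. The rule for $i$ picks one of those slots $t$ uniformly at random and applies $A_i(\theta(t),\cdot)$.

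### C. Lyapunov drift

Define
$$L(t)=\max_{h\in\mathcal H}F_t(h)+\log\Big(1+\sum_le^{\eta Z_l(t)}\Big).$$
Both terms are nonnegative. The run is *accepted* if $L(M)\le54\beta$.

Put $a(t)=h(t)^\top g(t)$, $u(t)=\sum_l\mu_l(t)(\hat C_l(t)-\gamma_l)$, and $v(t)=a(t)+u(t)$. Then $|a|\le1/8$, $|u|\le2\eta$, and $|v|\le1$.

**Lemma 2.** Every run satisfies $L(M)\le6\beta+\sum_{t<M}\big(v(t)-v(t)^2/4\big)$.

*Proof.* Write $h=h(t)+z$ for $h\in\mathcal H$. Optimality of $h(t)$ gives $F_t(h)\le F_t(h(t))-\frac12z^\top B(t)z$. Hence
$$F_{t+1}(h)\le F_t(h(t))+a-\tfrac12a^2+(1-a)g^\top z-\tfrac12z^\top B(t+1)z.$$
The last two terms sum to at most
$$\tfrac12(1-a)^2\,g^\top B(t+1)^{-1}g\le1-\frac{\det B(t)}{\det B(t+1)}\le\log\frac{\det B(t+1)}{\det B(t)}.$$
By Hoeffding's lemma, the second term of $L$ increases by at most $u+2\eta^2$. Also, $a^2/2\ge v^2/4-u^2/2\ge v^2/4-2\eta^2$. Sum over $t$ and use $L(0)\le\beta$, $\log\det B(M)\le n\log(1+2M)\le\beta$, and $4\eta^2M=4\beta$. ∎

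**Lemma 3.** Except with probability $4e^{-\ell}$, both of the following hold.

(a) If $\gamma_0\ge c_0^*$ and $\hat{\mathcal R}$ contains the support of $\pi^*$, the run is accepted.

(b) If the run is accepted, its plan has $\bar c_l\le\gamma_l+56\eta$ for all $l$, and $\mathrm{def}\le56\eta^2$.

*Proof.* (a) Put $\lambda=1/16$ and $\Omega(t)=\sum_i\omega_i(t)$. Let $\mathbb E_t$ average over $I(t)$ and $J(t)$, given the earlier slots and $W(t)$. The mean of $v(t)$ over $J(t)$ is $G_{I(t)}(t)$. So Jensen's inequality gives
$$\frac{\Omega(t+1)}{\Omega(t)}=\mathbb E_t\frac1{1+\lambda G_{I(t)}(t)}\le\mathbb E_t\frac1{1+\lambda v}\le1-\lambda\mathbb E_tv+2\lambda^2\mathbb E_tv^2.$$
Furthermore,
$$\mathbb E_te^{\lambda(v-v^2/4)}\le1+\lambda\mathbb E_tv+(2\lambda^2-\lambda/4)\mathbb E_tv^2.$$
Since $4\lambda^2=\lambda/4$, the product of these two bounds is at most 1. Thus
$$X=\frac{\Omega(M)}{\Omega(0)}\exp\Big(\lambda\sum_t\big(v(t)-v(t)^2/4\big)\Big)$$
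has mean at most 1.

The max-weight decision does at least as well as every rule, and hence as every point of $\overline\Gamma_i$. Given the earlier slots, (2) therefore shows that $\sum_i\pi_i^*G_i(t)$ has mean at most $\mu_0(t)(c_0^*-\gamma_0)\le0$. So
$$X'=\prod_t\Big(1+\lambda\sum_i\pi_i^*G_i(t)\Big)$$
also has mean at most 1. By concavity of the logarithm,
$$\log\Omega(M)\ge\sum_i\pi_i^*\log\omega_i(M)\ge-\log X'.$$
Apply (1) to $X$ and $X'$. Except with probability $2e^{-\ell}$,
$$\sum_t\big(v(t)-v(t)^2/4\big)\le16(\log n+2\ell)\le48\beta.$$
Lemma 2 then gives acceptance.

(b) Let $\mathcal F_t$ contain the earlier slots and $I(t)$, but not $W(t)$. Then $M\bar c_l=\sum_t\mathbb E[\hat C_l(t)|\mathcal F_t]$. By Azuma's inequality, except with probability $(k+1)e^{-\beta}\le e^{-\ell}$,
$$M(\bar c_l-\gamma_l)\le Z_l(M)+\sqrt{2M\beta}\quad\text{for all }l.$$
Acceptance gives $Z_l(M)\le54\beta/\eta=54\eta M$. This proves the cost bound.

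Now fix $h\in\mathcal H$ and put $z_t=h^\top g(t)$. Since $e^{-z+z^2/2}\le1-z+2z^2$ for $|z|\le1/8$, the variable
$$\exp\Big(\sum_t\mathbb E[z_t-2z_t^2|\mathcal F_t]-\sum_t(z_t-z_t^2/2)\Big)$$
has mean at most 1. The first sum is $M$ times the objective in (3). The second equals $F_M(h)+\|h\|_2^2/2$, which is at most $54\beta+n/128$ on acceptance.

Apply (1) with $z=\beta$ to the $(M+1)^n$ points of $\mathcal H$ whose coordinates are multiples of $1/(8M)$. The total failure probability is at most $e^{-\ell}$. Rounding $h$ to this grid changes the first sum by at most 1. Hence $M\,\mathrm{def}\le55\beta+n/128+1\le56\beta$. ∎

### D. Trips

The actual system must also learn how to travel. Put $H=\lfloor\sqrt{m/(128n\ell)}\rfloor$.

For each destination $j$, start from $\hat u_0=e_j$. For $\tau=1,\ldots,H$, take a fresh batch of $64H\ell$ slots. Set $\hat u_\tau(j)=1$. For $i\ne j$, let $\hat u_\tau(i)$ be the batch average of
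$$\max_{a\in\mathcal A_i}\sum_{i'}p_{i,i'}(W(t),a)\,\hat u_{\tau-1}(i').\tag{6}$$
All destinations together use at most $m/2$ slots.

Let $H_j$ be the first $\tau\ge1$ with $\min_i\hat u_\tau(i)\ge1/2$. Let $\hat{\mathcal R}$ be the set of $j$ for which $H_j$ exists, and put $\hat D=\max_{j\in\hat{\mathcal R}}H_j$.

An *attempt* to reach $j$ uses the maximizer in (6) for $\tau=H_j,\ldots,1$ in turn, and stops on arrival. A *trip* to $j$ takes one arbitrary action and then repeats attempts until the state is $j$.

**Lemma 4.** Suppose $H\ge\lceil4D\rceil$. Except with probability $2n^2He^{-\ell}$, we have $\hat{\mathcal R}=\mathcal R$ and $\hat D\le5D$, and every attempt succeeds with probability at least $1/6$ from every state.

The proof is in Appendix B.

### E. Tracking a plan

The *tracker* is given a plan and numbers $s_i\in[0,1]$. It keeps a credit vector $Y\in\mathbb Z^n$, initially zero. Define
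$$s_i(y)=\begin{cases}1,&y_i\ge1,\\ s_i,&y_i\le0.\end{cases}$$
The tracker first makes a trip to a state drawn from $\pi$. It then repeats the following *step*, where $i$ is the current state.

- With probability $s_i(Y)$, perform a **service**. Use the plan's rule at $i$ for one slot, draw $J\sim\pi$, and replace $Y$ by $Y-e_i+e_J$.
- Otherwise, perform a **redirect**. Make a trip to a state drawn from $\pi$.

Observed at step boundaries, the pair (credits, state) is a Markov chain driven by $(\pi,P)$. Let $Y(t)$ be the credit vector after $t$ steps, and let $K(t)$ be the number of redirects among them. Define
$$f(y)=\prod_is_i^{\,y_i^-},\qquad\text{with }0^0=1.$$

**Lemma 5 (Product form).** Drive this chain by any $(\tilde\pi,\tilde P)$ with $\tilde\pi\tilde P=\tilde\pi$. Multiply each redirect transition by a weight $\xi\ge1$. One step then maps the measure $f(y)\tilde\pi_j$ to
$$f(y)\tilde\pi_j\Big[1+(\xi-1)\sum_i\tilde\pi_i\big(1-s_i(y)\big)\Big].$$
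In particular, the measure is invariant when $\xi=1$.

*Proof.* The definitions give $f(y)s_i(y)=f(y-e_i)$. Services therefore bring to $(y,j)$ the mass
$$\sum_{i,J}f(y+e_i-e_J)\,s_i(y+e_i-e_J)\,\tilde\pi_i\tilde P_{ij}\tilde\pi_J=\tilde\pi_j\sum_J\tilde\pi_Jf(y-e_J)=f(y)\tilde\pi_j\sum_J\tilde\pi_Js_J(y).$$
Redirects bring $\xi f(y)\tilde\pi_j\sum_i\tilde\pi_i(1-s_i(y))$. Add the two expressions. ∎

The lemma needs no irreducibility or mixing. The next lemma transfers it to a plan that is only approximately balanced. Choose
$$q=\sqrt{\sigma/\hat D},\qquad s_i=(1+q+\sigma/\pi_i)^{-2},\tag{7}$$
with $s_i=0$ when $\pi_i=0$. Services then occur only at states in the support of $\pi$.

**Lemma 6.** Suppose $24\,\mathrm{def}\le\sigma$, and fix $t\le2m$. Except with probability $4e^{-\ell}$,
$$\|Y(t)\|_1\le28\sigma m/q,\qquad K(t)\le42(q+n\sigma)m.$$

*Proof.* Take $(\tilde\pi,\tilde P)$ from Lemma 1. Since $1-s_i\le2(q+\sigma/\pi_i)$ when $\pi_i>0$,
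$$\bar r:=\sum_i\tilde\pi_i(1-s_i)\le6q+7n\sigma.$$
Consider the path of the first $t$ steps, including the initial state, the step types and the draws $J$. Let $R$ be its probability under $(\tilde\pi,\tilde P)$ divided by its true probability. The factors $s_i(y)$ and $1-s_i(y)$ cancel in this ratio. Write $S$ for the state at which a service occurs, and define
$$X_1=\frac{R\,\xi^{K(t)}}{f(Y(t))},\qquad X_2=R^{-1}\prod_{\text{services}}\rho_S^{-1},\qquad X_3=\prod_{\text{services}}\rho_J.$$

Under $(\tilde\pi,\tilde P)$, the initial law is pointwise at most $f(y)\tilde\pi_j$, because $f(0)=1$. By Lemma 5, the $\xi$-weighted probability that $Y(t)=y$ is at most $f(y)e^{(\xi-1)\bar rt}$. There are at most $(2t+1)^n$ possible values of $y$, so
$$\mathbb E[X_1]\le(2t+1)^ne^{(\xi-1)\bar rt}.$$
The initial draw and each step multiply $X_2$ by a factor of conditional mean $\rho_0$. Hence $\mathbb E[X_2]\le e^{\sigma(t+1)}$. Similarly, $\mathbb E[X_3]\le e^{\sigma t}$.

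Lemma 1 gives $1\le\rho_i\le1+\sigma/\pi_i\le s_i^{-1/2}$. Also, $Y_i(t)$ is the number of draws $J=i$ minus the number of services at $i$. Therefore
$$\prod_{\text{services}}\rho_S=X_3\prod_{i:\pi_i>0}\rho_i^{-Y_i(t)}\le X_3\,f(Y(t))^{-1/2}.$$
It follows that
$$\xi^{K(t)}f(Y(t))^{-1/2}\le X_1X_2X_3.$$
Since $\sum_iY_i(t)=0$, we have $f(Y(t))^{-1/2}\ge(1+q)^{\|Y(t)\|_1/2}$.

Apply (1) to $X_2$, to $X_3$, and to $X_1$ for both $\xi=1$ and $\xi=2$. Note that
$$n\log(2t+1)+2\sigma(t+1)+3\ell\le3\beta+6\sigma m\le7\sigma m.$$
So for both values of $\xi$,
$$K(t)\log\xi+\tfrac12\|Y(t)\|_1\log(1+q)\le7\sigma m+(\xi-1)\bar rt.$$
The case $\xi=1$ gives the first claim, since $\log(1+q)\ge q/2$. The case $\xi=2$ gives the second. ∎

### F. Online algorithm

In an epoch of length $m=2^r$, do the following.

- **First half.** Learn trips as in Subsection D, obtaining $\hat{\mathcal R}$ and $\hat D$.
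- **Second half.** Make a run with target $\gamma_0=1$. Then make $r$ runs that bisect the interval $[-1,1]$. Each uses the current midpoint as its target. The midpoint becomes the upper endpoint if the run is accepted, and the lower endpoint otherwise. Keep the plan of the last accepted run.
- **Actual system, throughout the epoch.** Start a new tracker, using the plan, trips and parameters (7) of the previous epoch. Interrupt it when the epoch ends.

An epoch produces no plan if $M=0$, $\sigma>1$, $\hat{\mathcal R}$ is empty, or no run is accepted. When no plan is available, the actual system acts arbitrarily.

### G. Discussion

Each slot requires at most $n+1$ max-weight decisions and one box-constrained convex quadratic program in $n$ variables. Past values of $W(t)$ are never stored. The weights $\theta(t)$ are stored, so memory grows with the epoch length, unlike in [1].

The parameter $q$ resolves the tension in the patrol example. Redirects consume about $Dqm$ slots, while visit counts stray from the plan by about $\sigma m/q$. The choice (7) makes both of order $m\sqrt{D\sigma}$. It matters here that $\sigma$ is of order $\eta^2$ rather than $\eta$, which is why the virtual system controls the defect.

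### H. Performance analysis

For the analysis, let the tracker continue past the end of its epoch. This does not change the slots inside the epoch. Let $\Theta(t)$ count the slots spent on trips through step $t$, including the initial trip.

**Lemma 7.** Number slots from the start of the tracker. For each $l$ there is a zero-mean martingale $\mathcal M_l(t)$, with increments bounded by 4, such that
$$\sum_{t'<t}\big(C_l(t')-\bar c_l\big)\le\mathcal M_l(t)+\|Y(t)-Y(0)\|_1+4\Theta(t).\tag{8}$$

*Proof.* Give a service at $i$ the increment $(C_l-\bar c_{i,l})+(\bar c_{J,l}-\bar c_l)$, and give a redirect the increment zero. These are martingale differences. The sum of $C_l-\bar c_l$ over the services in the first $t$ steps equals
$$\mathcal M_l(t)-\sum_i\bar c_{i,l}\big(Y_i(t)-Y_i(0)\big).$$
The first $t$ steps end after at least $t$ and at most $t+\Theta(t)$ slots. So their service slots and the first $t$ slots differ in at most $2\Theta(t)$ slots. Each such slot contributes at most 2 in magnitude. ∎

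**Theorem 2 (Performance).** Suppose Assumption 1 holds, and fix any initial state. Put $N=n+\log(k+1)$ and $\Lambda=\log(2nT/\delta)$. With probability at least $1-\delta$, for all $T\ge1$,
$$\mathrm{Err}(T)=O\big(\Lambda\sqrt{NDT}+\Lambda^3ND(N+D)\big).\tag{9}$$
The same bound holds for $\mathbb E[\mathrm{Err}(T)]$. Hence
$$T_\epsilon=\tilde O\Big(\frac{ND}{\epsilon^2}+\frac{ND(N+D)}\epsilon\Big),$$
which is $\tilde O(ND/\epsilon^2)$ for $\epsilon\le1/(N+D)$. Moreover, almost surely, all constraints hold in the limit and the time average of $C_0$ converges to $c_0^*$.

*Proof.* Call $m$ *large* if $M\ge1$, $\sigma\le1$ and $H\ge\lceil4D\rceil$. Fix a large $m$, and suppose the conclusions of Lemma 4 and of Lemma 3 hold for every run of that epoch.

The first run is accepted, and every rejected target is below $c_0^*$. So the last accepted target is at most $c_0^*+2/m$. Its plan satisfies
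$$\bar c_l\le c_l^*+56\eta+2/m\quad\forall l,\qquad24\,\mathrm{def}\le\sigma.$$

Consider the next epoch, which has length $2m$. Apply Lemma 6 for each $t\le2m$. For each such $t$, Azuma's inequality also gives $\max_l\mathcal M_l(t)\le4\sqrt{2t\beta}$, except with probability $e^{-\ell}$.

There are at most $\bar K=\lceil1+42(q+n\sigma)m\rceil$ trips in the first $2m$ steps. Each attempt succeeds with conditional probability at least $1/6$. By a Chernoff bound, the first $\bar K$ trips need at most $12\bar K+48\ell$ attempts, except with probability $e^{-\ell}$. Thus
$$\Theta(2m)=O\big(\hat D(q+n\sigma)m\big).$$
All the exceptional events above have total probability at most $18n^2me^{-\ell}\le\delta/m$.

Outside these events, (7) and (8) show that the sum of $C_l-c_l^*$ over any prefix of the epoch is at most
$$O\big(m\sqrt{D\sigma}+nD\sigma m\big)\quad\text{for every }l.$$
Only values $m\le T$ affect the first $T$ slots. For these, $\sigma m=O(\beta r)=O(N\Lambda^2)$. So the epoch contributes
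$$O\big(\Lambda\sqrt{NDm}+\Lambda^2N^2D\big).$$
If $m\le T$ is not large, then $m=O(nD^2\Lambda+N\Lambda^2)$. The epochs that follow such values have total length of the same order. Summing over the $O(\Lambda)$ epochs proves (9), because $\sum_{r\ge1}\delta/2^r=\delta$.

An exceptional event adds at most $4m\cdot\delta/m\le4$ to the expected error of its epoch. This proves the bound in expectation. By Borel–Cantelli, only finitely many exceptional events occur, so $\mathrm{Err}(T)/T\to0$ almost surely. The converse of [1] quoted in Section III then gives convergence to $c_0^*$. ∎

## V. Removing the logarithms

The tracker can also be attached to the virtual algorithm of [1]. In this section, constants may depend on the system, but not on $m$ or $T$.

We adopt the hypotheses of [1, Theorem 3]. The sets $\Gamma_i$ are closed, and there are multipliers $\lambda^*\in\mathbb R^n$ and $\mu_l^*\ge0$ such that every plan satisfies
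$$\bar c_0+(\pi-\pi P)\lambda^*+\sum_{l\ge1}\mu_l^*\bar c_l\ge c_0^*.\tag{10}$$

The algorithm of [1] chooses a distribution $\pi(t)$ and weights $\theta(t)$ without using $W(t)$. It then makes the max-weight decision in every state. Run it for $M$ slots with its parameters set to $V=\sqrt M$ and $\alpha=M$. By [1, Theorem 3], each of the following is then at most $O(M^{-1/2})$:

- the expected excess of the average virtual cost over $c_0^*$;
- the expected absolute value of each average balance error;
- the expected positive part of each average virtual constraint cost.

The last item is stated in [1] without the positive part. Lemma 3 and Appendix A there bound that average pathwise by a nonnegative variable of mean $O(M^{-1/2})$, which gives the form used here.

**Theorem 3 (Performance without logarithms).** Under these hypotheses and Assumption 1, there is an online algorithm whose actual system satisfies $\mathbb E[\mathrm{Err}(T)]=O(\sqrt T)$ for all $T$. Hence $T_\epsilon=O(1/\epsilon^2)$.

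*Proof.* Keep the epochs and the learning of trips. For large enough $m$, Lemma 4 fails with probability at most $1/m$, which costs $O(1)$ per epoch in expectation. So condition on its conclusion. Since no rule leaves $\mathcal R$, the system restricted to $\mathcal R$ satisfies the same hypotheses with the same $c_0^*$. We work on $\mathcal R$.

*The plan.* In the third quarter of the epoch, run the algorithm of [1] for $M=m/4$ slots. Put $\pi=\frac1M\sum_t\pi(t)$. At state $i$, use $\theta(t)$ with probability $\pi_i(t)/(M\pi_i)$.

The true costs and flows of this plan differ from the virtual averages by averages of bounded martingale differences. Also, (10) bounds $(c_0^*-\bar c_0)^+$ by the balance errors and the constraint violations. Therefore
$$\mathbb E\|\pi P-\pi\|_1+\sum_{l=0}^k\mathbb E(\bar c_l-c_l^*)^+=O(m^{-1/2}).\tag{11}$$

*The estimate.* On each slot of the last quarter, simulate one transition of the plan from every state. Set
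$$\hat P_{ij}=\frac{1+\text{number of transitions }i\to j}{M+|\mathcal R|}.$$
Use the standard bounds $\mathbb E[1/(1+\mathrm{Bin}(M,p))]\le1/((M+1)p)$ and $\mathrm{KL}(P_i\|\hat P_i)\le\sum_jP_{ij}^2/\hat P_{ij}-1$. They give
$$\mathbb E\sum_i\mathrm{KL}(P_i\|\hat P_i)\le n^2/M.\tag{12}$$

*The tracker.* Put $d=\pi\hat P-\pi$ and $\chi_j=d_j^+/(\pi\hat P)_j\in[0,1]$. When a service ends in state $j$, append a *correction* with probability $\chi_j$. A correction is a trip to a state drawn proportionally to $d^-$. If $U$ is the stochastic matrix of this operation, then
$$\pi\hat PU=\pi\hat P-d^++d^-=\pi.$$
Use $q=m^{-1/2}$ and $s_i=e^{-q}$. Draw $Y(0)$ from the law $\psi(y)\propto e^{-q\|y\|_1/2}$ on $\mathbb Z^{\mathcal R}$. We have $\psi(y)\propto f(y)e^{-q\sum_iy_i/2}$, and $\sum_iY_i$ is conserved. By Lemma 5, $\psi\otimes\pi$ is invariant for the tracker driven by $(\pi,\hat PU)$.

The actual tracker is driven by $(\pi,PU)$. Condition on the plan and $\hat P$. The chain rule and data processing give
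$$\mathrm{KL}\big(\text{law of }Y(t)\,\big\|\,\psi\big)\le t\sum_i\mathrm{KL}(P_i\|\hat P_i).$$
Also,
$$\mathbb E_\psi e^{q\|y\|_1/4}=\Big(\frac{\tanh(q/4)}{\tanh(q/8)}\Big)^{|\mathcal R|}\le2^n.$$
Apply the inequality $\mathbb E_{\psi'}[g]\le\mathrm{KL}(\psi'\|\psi)+\log\mathbb E_\psi[e^g]$ with $g=q\|y\|_1/4$, and average using (12). This yields $\mathbb E\|Y(t)\|_1=O(\sqrt m)$ for all $t\le2m$.

*The trips.* The expected number of redirects is at most $2mq=O(\sqrt m)$. Given the plan and $\hat P$, the expected number of services at $i$ is at most $t\pi_i+\mathbb E|Y_i(t)-Y_i(0)|$. So the expected number of corrections is at most $t\,\pi P\chi+\mathbb E\|Y(t)-Y(0)\|_1$. Here
$$\pi P\chi\le\|\pi P-\pi\|_1+2\|\pi P-\pi\hat P\|_1,$$
which has mean $O(m^{-1/2})$ by (11), (12) and Pinsker's inequality. Each trip has mean length at most $1+6\hat D$. Hence $\mathbb E[\Theta(t)]=O(\sqrt m)$.

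Lemma 7 holds with corrections counted as trips. Together with (11), it bounds the expected error of any fixed prefix of the epoch by $O(\sqrt m)$. Summing over epochs completes the proof. ∎

By Theorem 1, the order $1/\epsilon^2$ is exact.

## VI. Conclusion

Opportunistic Markov decision problems can be learned on the actual system in $\tilde O(ND/\epsilon^2)$ slots for small $\epsilon$, assuming only reachability. This is worst-case optimal up to logarithms. A second-order virtual system produces a plan that is close to a balanced chain, and a product-form credit mechanism realizes that plan on one trajectory.

Two questions remain. The converse uses exponentially many constraints to force the factor $n$, so for fixed $k$ we have established optimality only in $D$ and $\epsilon$. It is also open whether the same guarantee can be achieved with memory that does not grow with the epoch length.

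## Appendix A – Proof of Theorem 1

Let $z_i(t)$ be the number of visits to site $i$ before slot $t$, minus the average of these numbers over all sites. Maximizing over sign vectors gives $\mathrm{Err}(t)\ge\frac12\|z(t)\|_1$. Also, $\mathrm{Err}(t)$ is at least the number of hub slots before $t$.

Put $T=T_\epsilon$, which we may assume is finite. Then $\mathbb E\|z(t)\|_1\le4\epsilon T$ for $t\in[T,2T]$. The expected number of hub slots before $2T$ is at most $2\epsilon T$. Define
$$L=\min\Big\{T,\Big\lfloor\frac{\nu(D-1)}{32\epsilon}\Big\rfloor\Big\}.$$
The interval $[T,2T)$ contains at least $T/(2L)$ disjoint windows of length $L$. In one of them, the number $b$ of hub slots has $\mathbb E[b]\le4\epsilon L$. The number $v$ of hub exits in that window has $\mathbb E[v]=\mathbb E[b]/(D-1)$.

At most $v+1$ sites are visited in the window. At every other site, $z_i$ falls by $(L-b)/\nu$. The changes in $z$ sum to zero, so their $\ell_1$ norm is at least
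$$2\Big(1-\frac{v+1}\nu\Big)^+(L-b)\ge2\Big(\frac L2-\frac{vL}\nu-b\Big).$$
Taking expectations gives
$$8\epsilon T\ge2L\Big(\frac12-\frac{4\epsilon L}{\nu(D-1)}-4\epsilon\Big)\ge\frac L2.$$
Thus $T\ge L/(16\epsilon)>L$. So $L$ equals the second term of the minimum, and $L\ge\nu(D-1)/(64\epsilon)$. The theorem follows. ∎

## Appendix B – Proof of Lemma 4

Put $b=64H\ell$. Let $\hat X$ be the average of $b$ independent copies of $X\in[0,1]$, and let $\lambda\in(0,1]$. Since $\mathbb E e^{\pm\lambda(X-\mathbb EX)}\le e^{\lambda^2\mathrm{Var}X}$, each of the two bounds
$$\pm(\hat X-\mathbb EX)\le\lambda\,\mathrm{Var}X+\frac\ell{\lambda b}\tag{13}$$
fails with probability at most $e^{-\ell}$. We use (13) twice for each triple $(j,\tau,i)$ with $i\ne j$, conditioning on the earlier batches. Note that $4\ell/b=1/(16H)$.

*Attempts succeed.* Let $X$ be the quantity (6), and let $S'$ be the next state under its maximizer. Then $X=\mathbb E[\hat u_{\tau-1}(S')|W]$, so $\mathrm{Var}X\le\mathrm{Var}\,\hat u_{\tau-1}(S')$. Use (13) with $\lambda=1/2$, together with $x^2-y^2\le2(x-y)^+$ on $[0,1]$. This gives
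$$\hat u_\tau(i)^2\le\mathbb E\big[\hat u_{\tau-1}(S')^2\big]+\frac1{16H}.$$
By induction, the maximizing actions reach $j$ from $i$ within $\tau$ slots with probability at least $\hat u_\tau(i)^2-\tau/(16H)$. For $j\in\hat{\mathcal R}$ and $\tau=H_j$, this is at least $\frac14-\frac1{16}>\frac16$. In particular, $\hat{\mathcal R}\subseteq\mathcal R$.

*Reachable states are found.* Let $u_\tau(i)$ be the largest probability of reaching $j$ from $i$ within $\tau$ slots. It obeys the recursion (6), with an expectation in place of the batch average. We claim that
$$\hat u_\tau\ge u_\tau^2-\frac\tau{16H}.$$
This is clear for $\tau=0$ and at state $j$.

For the induction step at $i\neq j$, let $S'$ be the next state under the optimal rule for $u_\tau(i)$. Put $X=\mathbb E[u_{\tau-1}(S')^2|W]$. Squaring is 2-Lipschitz on $[0,1]$, so $\mathrm{Var}X\le4\,\mathrm{Var}\,u_{\tau-1}(S')$. The induction hypothesis and (13) with $\lambda=1/4$ give
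$$\hat u_\tau(i)\ge\hat X-\frac{\tau-1}{16H}\ge\mathbb E\big[u_{\tau-1}(S')^2\big]-\mathrm{Var}\,u_{\tau-1}(S')-\frac\tau{16H}=u_\tau(i)^2-\frac\tau{16H}.$$

For $j\in\mathcal R$ and $\tau=\lceil4D\rceil$, Markov's inequality gives $u_\tau\ge3/4$. Hence $\hat u_\tau\ge\frac9{16}-\frac1{16}=\frac12$. So $j\in\hat{\mathcal R}$ and $H_j\le\lceil4D\rceil\le5D$. ∎
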